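# Computational limits of symmetric rank-one matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the efficient estimation of a symmetric rank-one matrix with an i.i.d. factor, observed in Gaussian noise. Lelarge and Miolane conjectured that, for a centered prior, no efficient algorithm improves on the trivial estimator below the spectral threshold. We show that the answer depends on the fourth moment of the prior. For every symmetric prior with a finite fourth moment, we give a reduction from partite sparse PCA that loses an arbitrarily small fraction of the signal strength. The conjecture therefore holds for all these priors, at the exact threshold, if PCA is optimal for that one problem. When $t^4\,\mathbb P(|X|>t)/\log t\to\infty$, we give a polynomial-time algorithm that reaches the state evolution error at every signal strength, and the conjecture is false. Finally, we disprove their more general conjecture, which identifies the best efficient error with the state evolution error for all priors.

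## 1 Introduction

Let $X_1,\dots,X_n$ be i.i.d. with a centered law $P_0$ of variance one. We want to estimate $XX^\top$ from
$$Y_{ij}=\sqrt{\frac\lambda n}\,X_iX_j+Z_{ij},\qquad 1\le i<j\le n,\tag{1}$$
where the $Z_{ij}$ are independent standard Gaussians. Lelarge and Miolane [15], after [2], computed the limiting minimum mean square error for every $P_0$. Their formula gives a threshold $\lambda_c\le1$ above which nontrivial estimation is possible. Principal component analysis (PCA) succeeds only for $\lambda>1$ [12], and $\lambda_c<1$ for sparse or skewed priors. They conjectured that the interval $(\lambda_c,1)$ is computationally hard. More generally, they conjectured that the best efficient error is given by the state evolution of approximate message passing (AMP).

The evidence so far concerns restricted classes of algorithms. AMP is optimal among first-order methods [8] and among low-degree polynomials [18, 19, 16]. The strongest such result, by Fu, Jones, Sohn and Wein [13], treats all degrees $o(n)$ for sub-Gaussian priors under a stability condition. Average-case reductions give conditional lower bounds against all efficient algorithms for sparse spikes [4, 6, 5, 7]. To our knowledge, none of them produces the model (1) with a prescribed prior at the sharp threshold. On the algorithmic side, the state evolution error is known to be reachable when $\lambda>1$ or when the prior has a nonzero mean [17].

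We prove three results. First, an algorithm that beats PCA for a single symmetric prior with a finite fourth moment would beat it for partite sparse PCA. Second, the spectral threshold disappears as soon as the tails are heavier by slightly more than a logarithmic factor, which disproves the first conjecture. Third, the general conjecture is false.

These results do not settle the conjectures for bounded priors. Our lower bound is conditional, and it covers neither asymmetric priors nor the range $\lambda>1$. The two disproofs are unconditional, but they rely on heavy-tailed priors.

The results are stated in Section 2. Section 3 contains the reduction, Section 4 an estimate on the scalar channel, and Section 5 the algorithm. The general conjecture is treated in Section 6.

## 2 Main results

### 2.1 Efficient rank-one matrix estimation

Let $P_0$ be centered with variance $v$. We take $v=1$ except in Theorem 3 and its proof. The error of an estimator $\hat\theta$ is
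$$\mathrm{MSE}_n(\hat\theta)=\frac2{n(n-1)}\sum_{i<j}\mathbb E\big(X_iX_j-\hat\theta_{ij}(Y)\big)^2 ,$$
so the trivial estimator $\hat\theta=0$ has error $v^2$.

An estimator is *efficient* if it is computed by circuits of polynomial size. The circuits may use real constants, arithmetic operations, square roots, comparisons and Gaussian random variables, and they may depend on $P_0$ and $\lambda$. We set
$$\mathrm{MSE}_{\rm eff}(P_0,\lambda)=\inf_{\hat\theta\text{ efficient}}\ \limsup_{n\to\infty}\mathrm{MSE}_n(\hat\theta).$$

For independent $X\sim P_0$ and $Z\sim\mathcal N(0,1)$, let
$$G(\gamma)=\mathbb E\Big[\mathbb E\big[X\mid\sqrt\gamma X+Z\big]^2\Big].$$
This function is continuous, non-decreasing and bounded by $v$. State evolution is the recursion $q^{t+1}=G(\lambda q^t)$ started from $q^0=\eta$. We write $\tilde q(\lambda)=\lim_{\eta\downarrow0}\lim_{t\to\infty}q^t$. For centered priors, the two conjectures of [15] read as follows.

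**Conjecture 1.** *If $v=1$ and $\lambda_c<\lambda<1$, then $\mathrm{MSE}_{\rm eff}(P_0,\lambda)=1$.*

**Conjecture 2.** *For all $P_0$ and $\lambda$, $\mathrm{MSE}_{\rm eff}(P_0,\lambda)=v^2-\tilde q(\lambda)^2$.*

### 2.2 Priors with a finite fourth moment

The *sparse model* with parameters $(K,r,\lambda)$ has dimension $N=Kr$. The coordinates are divided into $K$ known blocks of size $r$. The vector $u\in\{0,\pm1\}^N$ has exactly one nonzero coordinate in each block, with independent uniform positions and signs. We observe
$$M=\sqrt{\frac\lambda N}\;r\,uu^\top+W,\tag{2}$$
where $W$ is a GOE matrix, with variance $1$ off the diagonal and $2$ on it. Since $|\sqrt r\,u|^2=N$, the threshold of PCA is again $\lambda=1$. For an estimator $\hat U(M)$ with $\|\hat U\|_F\le1$, we set
$$\mathrm{Corr}(\hat U)=K^{-2}\,\mathbb E\langle\hat U,uu^\top\rangle^2 .$$

**Theorem 1.** *Let $P_0$ be symmetric with a finite fourth moment, and let $0<\lambda<\lambda'$. Let $r=r_n$ be powers of two such that $r\to\infty$, $r=o(n)$ and*
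$$\max_{i\le2n}X_i^2/r\to0\quad\text{in probability}.\tag{3}$$
*Put $K=\lceil n/r\rceil$. For every efficient estimator $\hat\theta$ for (1), there is an efficient estimator $\hat U$ for the sparse model $(K,r,\lambda')$ such that*
$$\mathrm{Corr}(\hat U)\ \ge\ \frac\lambda{\lambda'}\big(1-\mathrm{MSE}_n(\hat\theta)\big)-o(1).$$

Sparse PCA is solvable below the spectral threshold when $K=O(\sqrt N)$ [9], and it is believed to be hard there when $K\gg\sqrt N$ [10]. We use this belief with the known-partition promise of [5].

**Hypothesis S.** *If $\lambda<1$, $r\to\infty$ and $K/r\to\infty$, then every efficient estimator for (2) has $\mathrm{Corr}(\hat U)\to0$.*

The promise does not help low-degree tests. The norm of the low-degree likelihood ratio is an increasing function of the even moments of the overlap $\langle u,u'\rangle$ of two independent spikes. Each block contributes a factor $1+(\cosh s-1)/r$ to the generating function of this overlap. For the i.i.d. sparse Rademacher prior of density $1/r$, the factor is $(1+(\cosh s-1)/r^2)^r$, whose Taylor coefficients are at least as large. Hence the bound of [10], valid for $\lambda<1$ and degrees $o(K/r)$, applies to (2).

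**Corollary 1.** *Assume Hypothesis S. For every symmetric $P_0$ with a finite fourth moment and every $\lambda<1$, every efficient estimator has $\liminf_n\mathrm{MSE}_n\ge1$. In particular, Conjecture 1 holds for $P_0$.*

*Proof.* A finite fourth moment gives $\max_{i\le2n}X_i^2/\sqrt n\to0$ in probability. So (3) holds for some $r=o(\sqrt n)$, and then $K/r\to\infty$. Apply Theorem 1 with $\lambda<\lambda'<1$. ∎

Lighter tails require less of the hypothesis. With $p>4$ moments, one can take $r\asymp n^\beta$ for any $\beta\in(2/p,1/2)$. For a bounded prior, $r$ may grow arbitrarily slowly. The corollary covers the sparse Rademacher prior, for which $\lambda_c<1$ at densities below about $0.09$ [15], and the Gauss–Bernoulli prior.

### 2.3 Heavy-tailed priors

The moment condition in Corollary 1 is nearly optimal.

**Theorem 2.** *Suppose that*
$$\frac{t^4\,\mathbb P(|X|>t)}{\log t}\xrightarrow[t\to\infty]{}\infty.\tag{4}$$
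*Then for every $\lambda>0$ we have $\tilde q(\lambda)>0$ and*
$$\mathrm{MSE}_{\rm eff}(P_0,\lambda)\le1-\tilde q(\lambda)^2<1 .$$
*In particular $\lambda_c=0$, and Conjecture 1 fails for every $\lambda\in(0,1)$.*

The algorithm needs no side information and uses $O(n^4)$ operations. No symmetry or regularity of $P_0$ is assumed. An example is the normalized Student law with three degrees of freedom. In [15], Conjecture 1 is deduced from Conjecture 2 through the identity $G'(0)=v^2$. This identity holds for bounded priors, but under (4) the slope is infinite.

### 2.4 The general conjecture

Theorem 2 is consistent with Conjecture 2. Nevertheless, that conjecture cannot hold for all priors.

**Theorem 3.** *Conjecture 2 is false. More precisely, for every $\lambda\in(0,1)$ at least one of the following holds.*

*(a) Some finitely supported symmetric prior, of variance $v\le1$, has $\tilde q(\lambda)=0$ and $\mathrm{MSE}_{\rm eff}<v^2$.*

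*(b) Some symmetric prior of variance one has $\tilde q(\lambda)\ge1/8$ and $\mathrm{MSE}_{\rm eff}=1$.*

Under Hypothesis S, Corollary 1 excludes (a) after rescaling the prior. The prior in (b) has a lacunary tail and defeats each algorithm along a subsequence of dimensions. Any corrected form of Conjecture 2 must therefore restrict the tail of $P_0$ or the sequence of dimensions.

### 2.5 Proof techniques

Multiplying each block of a planted problem by a matrix whose columns are the desired signals is the rotation technique of Brennan and Bresler [5]; see also the reflection cloning of [6]. To lose no signal, we need an almost orthogonal matrix whose columns are all signed permutations of one arbitrary vector. We build it from a classical Hurwitz–Radon orthogonal design [14], refined by a dyadic structure. The refinement accommodates the actual values of an i.i.d. sample, so that the output has exactly the prior $P_0$.

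The algorithm of Theorem 2 starts from the largest coordinate of $X$. Its row reveals two large coordinates, their rows reveal four more, and so on until a positive fraction is reached. AMP then takes over. A similar cascade from the hubs drives bootstrap percolation on power-law graphs [1].

The same scale appears in both proofs. The reduction needs $\max_iX_i^2\ll r\ll\sqrt n$, while the cascade starts when $\max_iX_i^2\gg\sqrt{n\log n}$. Theorem 3 follows from a diagonal argument.

## 3 Proof of the reduction (Theorem 1)

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\oplus$ for bitwise addition of integers. In this section, indices start at $0$.

### 3.1 Almost orthogonal matrices with prescribed entries

**Lemma 1.** *Let $k$ and $r$ be powers of two, let $d=2^k$, and assume $r\ge kd$. There is a matrix $S\in\{\pm1\}^{r\times r}$ such that $B(a)=(S_{i\ell}\,a_{i\oplus\ell})_{i,\ell<r}$ satisfies*
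$$\|B(a)\|\le|a|+d\,a_0+4\sum_{y<r/k}\frac{a_y}{\sqrt{y+1}}$$
*whenever $a_0\ge a_1\ge\dots\ge a_{r-1}\ge0$.*

Note that $B(a)$ is linear in $a$, and that each of its columns is a signed permutation of $a$.

*Proof.* Let $H_m$ be the Sylvester–Hadamard matrix of order $m$. Thus $H_m^\top H_m=mI$ and $H_{mm'}=H_m\otimes H_{m'}$. With $\sigma_x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, define
$$\Gamma_c=\sigma_z^{\otimes c}\otimes\sigma_x\otimes I_2^{\otimes(k-1-c)},\qquad0\le c<k .$$
These are symmetric signed permutation matrices of order $d$. They square to the identity and anticommute pairwise.

Write $r=khd$. Split the binary digits of $i<r$ as $(i_1,i_2,i_3)$, with $i_1<k$, $i_2<h$, $i_3<d$, most significant digits first. Set
$$S_{i\ell}=(H_h)_{i_2\ell_2}\,\big(H_d\,\Gamma_{i_1\oplus\ell_1}\big)_{i_3\ell_3}.$$
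We call *classes* the $k$ intervals of length $r/k$ on which $i_1$ is constant. Let $P_c$ be the permutation matrix of $i_1\mapsto i_1\oplus c$.

**Step 1: vectors that are constant on classes.** If $a$ equals $\alpha_c$ on class $c$, then $B(a)=\sum_c\alpha_c\,P_c\otimes H_h\otimes H_d\Gamma_c$. Therefore
$$B(a)^\top B(a)=hd\sum_{c,c'}\alpha_c\alpha_{c'}\,P_{c\oplus c'}\otimes I\otimes\Gamma_c\Gamma_{c'}=|a|^2I,$$
because the terms $(c,c')$ and $(c',c)$ cancel for $c\ne c'$.

**Step 2: intervals.** Let $I$ be a dyadic interval of length at least $d$ inside class $c$. It is defined by $i_1=c$ and $i_2\in J$, for a dyadic interval $J$. Then $B(\mathbf 1_I)=P_c\otimes H'\otimes H_d\Gamma_c$, where $H'$ keeps the entries of $H_h$ with $i_2\oplus\ell_2\in J$. Since $H_h=H_{h/|J|}\otimes H_{|J|}$, the matrix $H'$ is the tensor product of a signed permutation matrix with $H_{|J|}$. Hence $\|B(\mathbf 1_I)\|=\sqrt{|J|d}=\sqrt{|I|}$.

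For a single point $y$, the matrix $B(\mathbf 1_{\{y\}})$ is a signed permutation and has norm one. An initial segment $I$ of a class is a disjoint union of dyadic intervals with distinct lengths at least $d$, and of fewer than $d$ points. Summing a geometric series, we obtain
$$\|B(\mathbf 1_I)\|\le d+4\sqrt{|I|}.\tag{5}$$

**Step 3: monotone vectors.** Let $\bar a$ be equal, on each class, to the last value of $a$ in that class. Then $|\bar a|\le|a|$ and
$$a-\bar a=\sum_y(a_y-a_{y+1})\mathbf 1_{I_y}.$$
Here $y$ ranges over the indices that are not last in their class, and $I_y$ is the initial segment of the class ending at $y$. We have $|I_y|\le m_y:=\min(y+1,r/k)$. With $a_r=0$, Step 1 and (5) give
$$\|B(a)\|\le|a|+\sum_{y<r}(a_y-a_{y+1})\big(d+4\sqrt{m_y}\big)=|a|+d\,a_0+4\sum_{y<r/k}a_y\big(\sqrt{y+1}-\sqrt y\big).$$
We conclude with $\sqrt{y+1}-\sqrt y\le1/\sqrt{y+1}$. ∎

### 3.2 Distributing a sample among the blocks

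Let $N=Kr$, so that $n\le N\le2n$ and $N/n\to1$. Draw $N$ independent samples from $P_0$, and let $A_0\ge\dots\ge A_{N-1}$ be their absolute values. We deal them cyclically: block $b<K$ receives the non-increasing vector $a^b=(A_{yK+b})_{y<r}$. Let $B$ be the block diagonal matrix with blocks $B(a^b)$, and put
$$L=\Big(\frac{\lambda'}\lambda\cdot\frac nN\Big)^{1/4}\sqrt r .$$

**Lemma 2.** *For a suitable constant $k$, there is an event $\mathcal E$ depending only on $(A_i)$, with $\mathbb P(\mathcal E)\to1$, on which $\|B\|\le L$.*

*Proof.* Let $C=\mathbb EX^4+1$ and $\varepsilon>0$. By the law of large numbers and (3), there are $\delta_n\to0$ such that the event
$$\mathcal E=\Big\{\sum_iA_i^2\le(1+\varepsilon)N,\quad\sum_iA_i^4\le CN,\quad A_0\le\delta_n\sqrt r\Big\}$$
has probability tending to one. We work on $\mathcal E$.

For $y\ge1$, the square of $a^b_y$ is at most the average of $A_i^2$ over $(y-1)K\le i<yK$. Thus
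$$|a^b|^2\le A_0^2+K^{-1}\sum_iA_i^2\le(1+\varepsilon+\delta_n^2)\,r .$$
Moreover $yK(a^b_y)^4\le CN$, that is, $a_y^b\le(Cr/y)^{1/4}$. Since $\sum_{1\le y<r/k}y^{-3/4}\le4(r/k)^{1/4}$, Lemma 1 gives, for all $b$,
$$\|B(a^b)\|\le\Big(\sqrt{1+\varepsilon+\delta_n^2}+(d+4)\delta_n+16\,(C/k)^{1/4}\Big)\sqrt r .$$
As $\lambda'>\lambda$, this is at most $L$ for $\varepsilon$ small, $k$ large and $n$ large. ∎

### 3.3 The reduction

Let $M$ be an instance of the sparse model $(K,r,\lambda')$, with spike $u$. Draw $B$ as above and an independent uniform signed permutation matrix $\Pi$. Define
$$X=\Pi Bu .$$
Whatever the value of $u$, the absolute values of the coordinates of $Bu$ are $A_0,\dots,A_{N-1}$ in some order. Since $P_0$ is symmetric, $X$ has law $P_0^{\otimes N}$. The event $\mathcal E$ is a function of $X$.

If $\mathcal E$ fails, we output $\hat U=0$. Otherwise $Q=\Pi B/L$ is a contraction. Choose $R$ with $RR^\top=I-QQ^\top$, so that the $N\times2N$ matrix $O=(Q\ \ R)$ has orthonormal rows. Extend $M$ to a symmetric matrix $\tilde M$ of order $2N$, with upper left block $M$ and with fresh GOE entries elsewhere. Then
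$$O\tilde MO^\top=\sqrt{\frac{\lambda'}N}\,\frac r{L^2}\,XX^\top+W'=\sqrt{\frac\lambda n}\,XX^\top+W'.$$
Conditionally on $(u,B,\Pi)$, the matrix $W'$ is GOE. So the entries above the diagonal in the first $n$ rows and columns follow the model (1), conditioned on $\mathcal E$.

Apply $\hat\theta$ to these entries. Arrange the result in a symmetric matrix $\Theta$ of order $N$, with zeros on the diagonal and outside the first $n$ rows and columns. We output
$$\hat U=Q^\top\Theta\,Q/\|\Theta\|_F,$$
with $\hat U=0$ if $\Theta=0$. We have $\|\hat U\|_F\le1$ and
$$\langle\hat U,uu^\top\rangle=\frac c{L^2},\qquad\text{where }c=\frac{\langle\Theta,XX^\top\rangle}{\|\Theta\|_F}.$$

In the unconditioned model,
$$n(n-1)\big(1-\mathrm{MSE}_n(\hat\theta)\big)=\mathbb E\big[2c\|\Theta\|_F-\|\Theta\|_F^2\big]\le\mathbb E\,c^2 .$$
Moreover $|c|\le|X|^2$, and $|X|^2/N\to1$ in $L^2$. Hence $\mathbb E[c^2;\mathcal E^c]=o(n^2)$. Since $K^2L^4=nN\lambda'/\lambda$, we get
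$$\mathrm{Corr}(\hat U)=\frac{\mathbb E[c^2;\mathcal E]}{K^2L^4}\ge\frac\lambda{\lambda'}\big(1-\mathrm{MSE}_n(\hat\theta)\big)-o(1).$$
By averaging, we may fix $B$ and $\Pi$ in the circuit, so $\hat U$ is efficient. Theorem 1 is proved. ∎

## 4 The scalar channel at low signal strength

**Lemma 3.** *Let $t>0$ and $0<\rho<1$. If $\mathbb P(|X|\ge t)\ge\rho$ and $\gamma t^2\ge32\log(2/\rho)$, then $G(\gamma)\ge\rho t^2/4$.*

*Proof.* For an event $E$ of probability $\rho$ and $s>0$, Jensen's inequality gives $\exp(s\,\mathbb E[|Z|\mid E])\le2e^{s^2/2}/\rho$. Optimizing over $s$,
$$\mathbb E[|Z|;E]\le\rho\sqrt{2\log(2/\rho)}\le\rho\sqrt\gamma\,t/4 .$$

Let $Y_0=\sqrt\gamma X+Z$. Choose $\tau$ such that $E_1=\{|Y_0|>\tau\}$ has probability $\rho$, and let $f=\mathrm{sign}(Y_0)\mathbf 1_{E_1}$. Let $E_2\subset\{|X|\ge t\}$ be an event of probability $\rho$. Among events of probability $\rho$, the event $E_1$ maximizes $\mathbb E[|Y_0|;\cdot\,]$. Therefore
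$$\sqrt\gamma\,\mathbb E[Xf]\ge\mathbb E[|Y_0|;E_2]-\mathbb E[|Z|;E_1]\ge\sqrt\gamma\,\rho t-\mathbb E[|Z|;E_2]-\mathbb E[|Z|;E_1]\ge\sqrt\gamma\,\rho t/2 .$$
By the Cauchy–Schwarz inequality, $G(\gamma)\ge\mathbb E[Xf]^2/\mathbb E f^2\ge\rho t^2/4$. ∎

For a constant $C>0$, define the decreasing functions
$$\ell(\rho)=\log(2e/\rho),\qquad t(\rho)=\big(C\,\ell(\rho)/\rho\big)^{1/4}.$$
As $\rho\to0$ we have $\log t(\rho)\sim\ell(\rho)/4$. So (4) implies, for every $C$,
$$\mathbb P\big(|X|>t(\rho)\big)/\rho\xrightarrow[\rho\to0]{}\infty.\tag{6}$$

**Lemma 4.** *Under (4), $G(\gamma)/\gamma\to\infty$ as $\gamma\to0$. For every $\lambda>0$, $\tilde q(\lambda)$ is the smallest positive solution of $q=G(\lambda q)$, and $\tilde q$ is left-continuous.*

*Proof.* Let $\gamma=32\,\ell(\rho)/t(\rho)^2$. This quantity is continuous in $\rho$ and tends to $0$ with $\rho$. For small $\rho$, Lemma 3 and (6) give
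$$G(\gamma)/\gamma\ge\rho\,t(\rho)^4/(128\,\ell(\rho))=C/128 .$$
Since $C$ is arbitrary, the first claim follows.

Consequently $G(\lambda q)>q$ for small $q>0$. By monotonicity, the iterates started from a small $\eta>0$ increase to the smallest positive fixed point. This fixed point is non-decreasing in $\lambda$. Its left limit at $\lambda$ is a positive fixed point at $\lambda$ and is at most $\tilde q(\lambda)$, so the two are equal. ∎

## 5 The algorithm for heavy-tailed priors: proof of Theorem 2

Fix $\varepsilon\in(0,1/2)$. With a fresh Gaussian array $\tilde Z$, let
$$Y'=\sqrt{1-\varepsilon}\,Y+\sqrt\varepsilon\,\tilde Z,\qquad Y''=\sqrt\varepsilon\,Y-\sqrt{1-\varepsilon}\,\tilde Z .$$
Given $X$, these are independent observations of the form (1), with signal strengths $\lambda_1=(1-\varepsilon)\lambda$ and $\varepsilon\lambda$. Put $\kappa=\sqrt{\lambda_1/n}$. Split the indices into a set $V_0$ of size $m=\lfloor\varepsilon n\rfloor$ and its complement $V_1$.

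From $Y'$ we compute a list of $O(n^2)$ vectors, one of which is good. We then use $Y''$ to choose from this list.

### 5.1 The cascade

Take $C=1024/(\varepsilon\lambda_1)$ in the definition of $t(\rho)$. By (6), there is $\rho_*\le1/4$ such that $\mathbb P(|X|>t(\rho))\ge4\rho$ for all $\rho\le\rho_*$. Let
$$K_j=2^j,\qquad\rho_j=K_j/m,\qquad t_j=t(\rho_j),\qquad\ell_j=\ell(\rho_j),$$
and let $J$ be the largest $j$ with $\rho_j\le\rho_*$.

The cascade starts from an index $i_0\in V_0$ and a sign. It sets $D_0=\{i_0\}$ and $w_0=\pm e_{i_0}$. For $j<J$, given a unit vector $w_j$ supported on $D_j$, it proceeds as follows.

1. Compute $T_i=\sum_{i'\in D_j}Y'_{ii'}(w_j)_{i'}$ for $i\in R_j:=V_0\setminus(D_0\cup\dots\cup D_j)$.
2. Let $D_{j+1}$ consist of the $K_{j+1}$ indices of $R_j$ with the largest $|T_i|$.
3. Let $w_{j+1}$ equal $\mathrm{sign}(T_i)/\sqrt{K_{j+1}}$ on $D_{j+1}$ and $0$ elsewhere.

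The algorithm tries all $2m$ starting points. We analyze the one for which $i_0$ maximizes $|X_i|$ over $V_0$ and the sign is that of $X_{i_0}$.

**Proposition 1.** *There is a constant $\mu_0>0$ such that, for this starting point, with probability tending to one,*
$$\mu:=\kappa\langle w_J,X\rangle\in[\mu_0,\sqrt\lambda\,].$$

*Proof.* We first show that two events hold for all $j$ with probability tending to one.

The first event is that at least $2K_j$ indices of $V_0$ satisfy $|X_i|>t_j$. This count is binomial with mean $\nu_j\ge4K_j$, so the event fails with probability at most $e^{-\nu_j/8}\le e^{-K_j/2}$. For each fixed $j$, (6) gives $\nu_j\to\infty$. By dominated convergence, the sum of these probabilities over $j\le J$ tends to zero.

For the second event, note that the entries of $Y'$ between $D_j$ and $R_j$ have not been read before step $j$. Hence, on $R_j$,
$$T=\kappa\langle w_j,X\rangle X+g,$$
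where $g$ is standard Gaussian given $X$ and the previous steps. Let $\mathcal W$ be the set of vectors on $R_j$ with exactly $K_{j+1}$ nonzero entries, each equal to $\pm K_{j+1}^{-1/2}$. It is symmetric and has at most $e^{K_{j+1}\ell_{j+1}}$ elements. A union bound shows that
$$\max_{w\in\mathcal W}|\langle w,g\rangle|\le2\sqrt{K_{j+1}\ell_{j+1}}\tag{7}$$
fails with probability at most $e^{-K_{j+1}\ell_{j+1}}$. We have $\ell_j\ge1$, and $\ell_j\to\infty$ for each fixed $j$. So the sum of these probabilities also tends to zero.

On these events, we prove by induction that
$$\langle w_j,X\rangle\ge\tfrac12\sqrt{K_j}\,t_j.\tag{8}$$
This holds for $j=0$. Assume it holds for $j$, and write $s=\kappa\langle w_j,X\rangle$. Fewer than $K_{j+1}$ indices have been removed from $V_0$. So $R_j$ contains $K_{j+1}$ indices with $|X_i|>t_{j+1}$, and some $w\in\mathcal W$ has $\langle w,X\rangle\ge\sqrt{K_{j+1}}\,t_{j+1}$. The vector $w_{j+1}$ maximizes $\langle\cdot,T\rangle$ over $\mathcal W$. With (7), this gives
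$$s\,\langle w_{j+1},X\rangle\ge\sqrt{K_{j+1}}\,\Big(s\,t_{j+1}-4\sqrt{\ell_{j+1}}\Big).$$
By (8) and $t_j\ge t_{j+1}$,
$$s\,t_{j+1}\ge\tfrac12\kappa\sqrt{K_j}\;t_{j+1}^2=\sqrt{\kappa^2mC\,\ell_{j+1}/8}\ \ge\ 8\sqrt{\ell_{j+1}}$$
for large $n$, because $\kappa^2mC\to1024$. This proves (8) for $j+1$.

Finally, $K_J>\rho_*m/2$ and $t_J\ge t(\rho_*)$. So (8) bounds $\mu$ below by a positive constant. For the upper bound, $\mu\le\kappa\,|X_{V_0}|$, which converges in probability to $\sqrt{\varepsilon\lambda_1}<\sqrt\lambda$. ∎

### 5.2 From the cascade to state evolution

We use the following standard result; see [3] and [11, Theorem 3.1].

**State evolution.** *Let $X\in\mathbb R^p$ have i.i.d. coordinates with second moment one. Let $x^0=\mu_0X+g$ and $A=\frac{\sqrt\Lambda}pXX^\top+W/\sqrt p$, where $g$ is standard Gaussian, $W$ is GOE, and $X,g,W$ are independent. Let $f_0,f_1,\dots$ be bounded functions with bounded first and second derivatives, let $f_{-1}=0$, and iterate*
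$$x^{t+1}=Af_t(x^t)-\Big(\frac1p\sum_if_t'(x_i^t)\Big)f_{t-1}(x^{t-1}).$$
*For each fixed $t$, the empirical law of $(X_i,x_i^t)$ converges in probability, in the quadratic Wasserstein distance, to the law of $(X,\mu_tX+\sigma_tZ)$. Here $\sigma_0=1$ and*
$$\mu_{t+1}=\sqrt\Lambda\;\mathbb E\big[Xf_t(\mu_tX+\sigma_tZ)\big],\qquad\sigma_{t+1}^2=\mathbb E\big[f_t(\mu_tX+\sigma_tZ)^2\big].$$

Each iteration is Lipschitz. The conclusion is therefore unchanged if $A$ is perturbed by $o(1)$ in operator norm and $x^0$ by $o(\sqrt p)$ in Euclidean norm, in probability.

We apply this on $V_1$, with $p=n-m$. The block of $Y'$ between $V_1$ and $V_0$ is still unread, and
$$T^*:=Y'_{V_1V_0}\,w_J=\mu X_{V_1}+g,$$
where $g$ is standard Gaussian and independent of $X$ and of the cascade. The algorithm tries every $\hat\mu\in[\mu_0,\sqrt\lambda]$ of the form $\mu_0+i/n$ with $i$ an integer. With a fresh Gaussian vector $g'$, it sets
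$$x^0=\frac{\mu_0}{\hat\mu}\,T^*+\sqrt{1-\mu_0^2/\hat\mu^2}\;g'.$$
On the event of Proposition 1, one of these values satisfies $\hat\mu\le\mu<\hat\mu+1/n$. This value depends only on the variables indexed by $V_0$. For it,
$$x^0=(\mu_0+O(1/n))X_{V_1}+g'',$$
where $g''$ is standard Gaussian and independent of $X_{V_1}$ and of the noise inside $V_1$.

Fill the diagonal of $Y'_{V_1V_1}$ with independent $\mathcal N(0,2)$ variables and divide by $\sqrt p$. Since $\max_iX_i^2/n\to0$ in probability, the result is within $o(1)$ of a matrix $A$ as above, with $\Lambda=(1-\varepsilon)^2\lambda$.

Suppose first that each $f_t$ is the posterior mean $\mathbb E[X\mid\mu_tX+\sigma_tZ=\cdot\,]$. Then $\gamma_t=\mu_t^2/\sigma_t^2$ follows $\gamma_{t+1}=\Lambda G(\gamma_t)$, and $\mathbb E[Xf_t]=\mathbb E[f_t^2]=G(\gamma_t)$. Since $\gamma_0>0$, Lemma 4 gives $\lim_tG(\gamma_t)\ge\tilde q(\Lambda)$.

Now approximate these posterior means in $L^2$, one after the other, by compactly supported $C^2$ piecewise polynomials. By the continuity of $G$, we obtain an integer $t_*$ and admissible functions $f_0,\dots,f_{t_*}$ such that $F=f_{t_*}(\mu_{t_*}X+\sigma_{t_*}Z)$ satisfies
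$$2\,\mathbb E[XF]^2-\mathbb E[F^2]^2\ge\tilde q(\Lambda)^2-\varepsilon.\tag{9}$$
For each starting point and each $\hat\mu$, we put in the list the vector equal to $f_{t_*}(x^{t_*})$ on $V_1$ and to $0$ on $V_0$. All vectors in the list have entries bounded by a constant.

### 5.3 Choosing from the list

For a vector $x$ in the list, define
$$\Delta(x)=\frac2{n(n-1)}\sum_{i<j}\big(2X_iX_jx_ix_j-x_i^2x_j^2\big).$$
By state evolution and (9), with probability tending to one, some $x$ in the list has
$$\Delta(x)\ge(1-\varepsilon)^2\tilde q(\Lambda)^2-2\varepsilon .$$

Let $\hat\Delta(x)$ be obtained from $\Delta(x)$ by replacing $X_iX_j$ with $\sqrt{n/(\varepsilon\lambda)}\,Y''_{ij}$. Given $X$ and the list, $\hat\Delta(x)-\Delta(x)$ is a centered Gaussian of variance $O(1/n)$. The list has $O(n^2)$ elements, so these differences tend to zero uniformly, in probability.

We choose the vector $\hat x$ that maximizes $\hat\Delta$ and output $\hat\theta_{ij}=\hat x_i\hat x_j$. Then $\mathrm{MSE}_n(\hat\theta)=1-\mathbb E\,\Delta(\hat x)$. The variables $\Delta(\hat x)$ are uniformly integrable, because they are bounded by a constant times $1+|X|^2/n$. Therefore
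$$\limsup_{n\to\infty}\mathrm{MSE}_n(\hat\theta)\le1-(1-\varepsilon)^2\,\tilde q\big((1-\varepsilon)^2\lambda\big)^2+2\varepsilon .$$
Each vector of the list costs $O(n^2)$ operations. We let $\varepsilon\to0$ and use Lemma 4. Theorem 2 is proved. ∎

## 6 A lacunary prior: proof of Theorem 3

Fix $\lambda\in(0,1)$. For a bounded centered prior, $G(\gamma)=v^2\gamma+o(\gamma)$ as $\gamma\to0$. Hence $\tilde q(\lambda)=0$ whenever $v\le1$. Assume that (a) fails. Then every finitely supported symmetric prior with $v\le1$ satisfies
$$\mathrm{MSE}_{\rm eff}=v^2.\tag{10}$$
We construct a prior satisfying (b).

### 6.1 The construction

We choose inductively $2\le t_1<t_2<\cdots$ and dimensions $1=n_0<n_1<\cdots$. Write
$$\rho_j=2^{-j}t_j^{-2},\qquad\gamma_j=32\log(2/\rho_j)/t_j^2 .$$
Let $P^{(k)}$ give mass $\rho_j/2$ to each of $\pm t_j$, for $j\le k$, and the remaining mass to $0$. Its variance is $v_k=1-2^{-k}$, and its mass at $0$ is at least $1/2$.

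At stage $k$, first choose $t_k$ so large that
$$t_k^2\ge n_{k-1}\qquad\text{and}\qquad\gamma_k\le\lambda\,2^{-k-3}.$$
Then choose $n_k>n_{k-1}$ such that, in dimension $n_k$ and under the prior $P^{(k)}$, every circuit of size at most $n_k^k$ has error at least $v_k^2-1/k$. Such a dimension exists. Otherwise, choosing a better circuit in each large dimension would give an efficient estimator that contradicts (10).

Let $P_0$ be the limit of the $P^{(k)}$. It is symmetric and has variance one.

### 6.2 State evolution leaves zero

By Lemma 3, $G(\gamma)\ge2^{-j-2}$ whenever $\gamma\ge\gamma_j$. Let $0<q<1/8$. If $\lambda q\ge\gamma_1$, then $G(\lambda q)\ge1/8>q$. Otherwise, since $\gamma_j\to0$, there is $j\ge1$ with $\gamma_{j+1}\le\lambda q<\gamma_j$. In that case
$$G(\lambda q)\ge2^{-j-3}\ge\gamma_j/\lambda>q .$$
Thus $G(\lambda q)>q$ on $(0,1/8)$, and $\tilde q(\lambda)\ge1/8$.

### 6.3 Efficient estimators fail

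We have $\sum_{j>k}\rho_j\le2^{-k}/t_{k+1}^2\le2^{-k}/n_k$. The laws $P_0$ and $P^{(k)}$ agree at $\pm t_1,\dots,\pm t_k$, and $P^{(k)}(\{0\})\ge1/2$. Hence $P_0\ge(1-2^{1-k}/n_k)\,P^{(k)}$ as measures, and
$$P_0^{\otimes n_k}\ge(1-2^{1-k})\,\big(P^{(k)}\big)^{\otimes n_k}.$$

Let $\hat\theta$ be an efficient estimator. For all large $k$, its circuit in dimension $n_k$ has size at most $n_k^k$. The loss is nonnegative, so under $P_0$,
$$\mathrm{MSE}_{n_k}(\hat\theta)\ge(1-2^{1-k})\,(v_k^2-1/k)\xrightarrow[k\to\infty]{}1 .$$
Therefore $\mathrm{MSE}_{\rm eff}(P_0,\lambda)=1$, which is (b). Each of (a) and (b) contradicts Conjecture 2, so Theorem 3 is proved. ∎

The proof also works if efficient estimators are taken to be polynomial-time Turing machines. At stage $k$, one then defeats the $k$-th machine of an enumeration in which every machine appears infinitely often.
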